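\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,paralist,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setdefaultenum{(i)}{(a)}{1}{A}

\newcommand{\RR}{\mathbb{R}} \newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}} \newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}} \newcommand{\XX}{\mathbb{X}}
\newcommand{\EE}{\mathbb{E}} \newcommand{\sph}{\mathbb{S}}
\newcommand{\ind}{\mathbf{1}} \newcommand{\vv}{\mathbf{v}}
\newcommand{\MM}{\mathbf{M}} \newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}} \newcommand{\dd}{\,d^*}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr} \DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
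\newcommand{\detP}{\operatorname{det}_P}

\begin{document}

\title[Ballistic Transport for Arbitrary Potentials]{A Non-Perturbative Golden Rule Bound and Ballistic Transport up to the Kinetic Time for Arbitrary Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The change of velocity predicted by Fermi's golden rule is shown to be an upper bound, up to a constant, for the exact Schr\"odinger flow. This holds for all times and in every dimension, on the lattice as well as in the continuum. As an application, ballistic transport from most starting points is proved up to the optimal time scale $\lambda^{-2}$ for every potential of size $\lambda$, with no assumption of randomness, regularity or arithmetic structure. Further consequences are a bound on the width of the Drude peak for all stationary potentials on the lattice, and a multidimensional analogue of the Zakharov--Faddeev bound on the reflection coefficient.
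\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The weak coupling limit of the Schr\"odinger equation goes back to van Hove \cite{vH} and has become a central topic in the theory of waves in disordered media, see \cite{He} for an introduction. Its starting point is Fermi's golden rule, according to which a potential of size $\lambda\ll1$ needs a time of order $\lambda^{-2}$, the \emph{kinetic time}, to change the velocity of a particle.

To see where this scale comes from, consider $H=-\partial_x^2+V$ on the line. In Fourier variables, the term of the Dyson series for $e^{-itH}$ which is linear in $V$ has the kernel
\[
K^{(1)}_t(\xi,\eta)=-i\widehat V(\xi-\eta)\int_0^t e^{-i(t-s)\xi^2-is\eta^2}\,ds .
\]
The Jacobian of $(\xi,\eta)\mapsto(\xi-\eta,\xi^2-\eta^2)$ is the difference of the group velocities. As in the classical bilinear $L^2$ estimate for free waves, Plancherel's theorem therefore gives
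\begin{equation}\label{eq:born}
\frac1{(2\pi)^2}\iint |2\xi-2\eta|\,|K^{(1)}_t(\xi,\eta)|^2\,d\xi\, d\eta=|t|\,\|V\|_{L^2}^2 .
\end{equation}
Thus, in the Born approximation, the total change of velocity per unit length is of order $\lambda^2|t|$, whatever the shape of the potential.

The Dyson series, however, is an expansion in $\lambda t$, and this parameter is large at the kinetic time. For centred random potentials with short range correlations the higher order terms exhibit cancellations, and $e^{-itH}$ stays close to the free flow for $|t|\ll\lambda^{-2}$. For general potentials this fails at $t\approx\lambda^{-1}$. By then a slowly varying potential has produced a non-constant phase, and a periodic potential has completely reflected the waves near its Bragg planes. It is conceivable that a suitable arrangement of lenses and gratings deflects most particles long before the kinetic time. This raises the question whether $\lambda^{-2}$ is a lower bound on the mean free time for \emph{every} potential. To our knowledge this has been open; the bound which follows directly from the Heisenberg equation is $\lambda^{-1}$. We answer the question affirmatively, by showing that \eqref{eq:born} persists as an inequality for the exact flow.

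Let us fix the notation. Let $d\geq1$ and $\XX=\ZZ^d$ or $\XX=\RR^d$. The dual group $\XX^*$ is $\TT^d=(\RR/2\pi\ZZ)^d$ or $\RR^d$, with the measure $d^*\xi=(2\pi)^{-d}d\xi$. We write $\widehat f(\xi)=\int_\XX f(x)e^{-ix\cdot\xi}dx$, with counting measure on $\ZZ^d$, and $g(p)$ for the Fourier multiplier with symbol $g$. The dispersion relation and the group velocity are
\[
\omega(\xi)=-2\sum_{j=1}^d\cos\xi_j\ \text{ on }\TT^d,\qquad \omega(\xi)=|\xi|^2\ \text{ on }\RR^d,\qquad v=\nabla\omega .
\]
All potentials are real-valued, and we let
\[
H_0=\omega(p),\qquad H=H_0+V,\qquad U_t=e^{-itH}.
\]
If $V\in L^2\cap L^\infty$ and $\Pi$ is the projection onto a bounded set of frequencies, then $V\Pi$ is a Hilbert--Schmidt operator, and hence so is
\begin{equation}\label{eq:duhamel}
(U_t-e^{-itH_0})\Pi=-i\int_0^tU_{t-s}V\Pi e^{-isH_0}\,ds .
\end{equation}
Consequently $U_t-e^{-itH_0}$ has an integral kernel $K_t(\xi,\eta)$ in Fourier variables, with respect to $d^*\eta$. The first main result reads as follows.

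\begin{theorem}\label{thm:main}
Let $d\geq1$ and $t\in\RR$.
\begin{enumerate}
\item For every $V\in\ell^2(\ZZ^d)$ we have
\[
\int_{\TT^d}\int_{\TT^d}|v(\xi)-v(\eta)|\,|K_t(\xi,\eta)|^2\dd\xi\dd\eta\leq 28\,|t|\,\|V\|_{\ell^2}^2 .
\]
\item There is a constant $C_d$ such that, for every $R>0$ and every $V\in L^2\cap L^\infty(\RR^d)$ with $V\geq-R^2$,
\[
\int_{|\eta|\leq R}\int_{\RR^d}\min\{|\xi-\eta|,R\}\,|K_t(\xi,\eta)|^2\dd\xi\dd\eta\leq C_dR^{d-1}|t|\,\|V\|_{L^2}^2 .
\]
\end{enumerate}
\end{theorem}

There is no smallness condition on $t$ or on $\|V\|_{L^2}$, and the constant in (i) does not depend on the dimension. Since the right hand sides are proportional to the volume occupied by the potential, the estimates survive the thermodynamic limit.

Theorem \ref{thm:main} belongs to the family of sum rules. In dimension one, the trace identity of Zakharov--Faddeev \cite{ZF} implies the bound
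\begin{equation}\label{eq:zf}
\int_\RR k^2|r(k)|^2\,dk\leq\frac\pi4\|V\|_{L^2}^2
\end{equation}
for the reflection coefficient, and Deift--Killip \cite{DK} used the identity to determine the absolutely continuous spectrum for square integrable potentials. In higher dimensions, Laptev--Naboko--Safronov \cite{LNS} obtained a trace inequality for the spectral measure of a single vector. The work closest to ours is that of Denisov \cite{De}. He proved trace inequalities for systems $u'=i(k\Lambda+V(t))u$ by using the analyticity of minors of the propagator in $k$, which yields information for almost every value of this external parameter. In Theorem \ref{thm:main} the operator is fixed. Letting $t\to\infty$, we obtain a version of \eqref{eq:zf} for the full scattering matrix in every dimension, see Corollary \ref{cor:scattering}.

We now come to the application to transport. Let $X$ be the position operator and $\vv=v(p)$ the velocity operator, both with $d$ components, and let
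\[
X_t=U_t^*XU_t,\qquad \vv_t=U_t^*\vv U_t .
\]
For the free flow, $\vv_t=\vv$ and $X_t=X+t\vv$. With $Q_L=[-L,L]^d\cap\XX$, we define the upper mean of a function $F\geq0$ by
\[
\MM_x[F(x)]=\limsup_{L\to\infty}\frac1{|Q_L|}\int_{Q_L}F(x)\,dx .
\]

\begin{theorem}\label{thm:transport}
Let $d\geq1$ and $t\in\RR$.
\begin{enumerate}
\item Let $V:\ZZ^d\to\RR$ be any function with $\MM_x[V(x)^2]\leq\lambda^2$. Then
\[
\MM_x\big[\|(\vv_t-\vv)\delta_x\|^2\big]\leq112\sqrt d\,\lambda^2|t|,\qquad
\MM_x\big[\|(X_t-X-t\vv)\delta_x\|^2\big]\leq50\sqrt d\,\lambda^2|t|^3 .
\]
\item Let $\widehat\phi\in C_c^\infty(\RR^d)$ and $\phi_x=\phi(\cdot-x)$. There is a constant $C_\phi$ such that, for any measurable $V:\RR^d\to\RR$ with $|V|\leq\lambda\leq1$,
\[
\MM_x\big[\|(\vv_t-\vv)\phi_x\|^2\big]\leq C_\phi\lambda^2(1+|t|),\qquad
\MM_x\big[\|(X_t-X-t\vv)\phi_x\|^2\big]\leq C_\phi\lambda^2t^2(1+|t|) .
\]
\end{enumerate}
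\end{theorem}

In particular, for $|t|\ll\lambda^{-2}$ the motion from most starting points is free to leading order. For instance, since $\|\vv\delta_x\|^2=2d$, Chebyshev's inequality shows that
\[
(1-\varepsilon)\sqrt{2d}\,|t|\leq\|(X-x)e^{-itH}\delta_x\|\leq(1+\varepsilon)\sqrt{2d}\,|t|
\]
for all $x\in\ZZ^d$ outside a set of upper density at most $25\varepsilon^{-2}d^{-1/2}\lambda^2|t|$. The time scale $\lambda^{-2}$ is optimal, see Subsection \ref{subsec:sharp}. We refer to Proposition \ref{prop:local} for a version in finite regions, and to Corollary \ref{cor:drude} for stationary potentials with arbitrary correlations. We make no claim about an individual starting point.

We mention a selection of the earlier results on transport at weak coupling, all of which exploit some structure of the potential. For Gaussian or independent random potentials, the linear Boltzmann equation was derived on the kinetic time scale by Spohn \cite{Sp}, Erd\H{o}s--Yau \cite{EY} and Chen \cite{Ch}. Schlag--Shubin--Wolff \cite{SSW} and Black--Drogin--Hern\'andez \cite{BDH1} reached this scale, up to small losses, by harmonic analysis and probabilistic norm estimates. Diffusion at later times is proved in \cite{ESY,BDH2}, see also the recent preprint \cite{QD}. Periodic potentials are ballistic for all times \cite{AK}. For smooth quasiperiodic potentials with Diophantine frequencies, Duerinckx--Gloria--Shirley \cite{DGS} proved ballistic transport up to stretched exponential times. Within their classes of potentials, these results give more precise information than ours. The novelty of Theorem \ref{thm:transport} is that it reaches the kinetic time without loss, assuming nothing but the size of $V$. In the physics literature, lower bounds of order $\lambda^{-2}$ for conductivities have been obtained in perturbation theory, see \cite{JR}.

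Let us describe the proof of Theorem \ref{thm:main}. A translation in frequency by $k$ leaves $V$ unchanged. If we also rescale time by a suitable function of $k$, then the free part of the generator moves along a straight line. For complex $k$, the minor of the propagator associated with a Fermi sea becomes, after normalisation, a bounded holomorphic function whose value at one point is explicit. Jensen's inequality then bounds the number of particles which leave the translated Fermi seas. The use of minors and subharmonicity follows \cite{DK,De}, and complex translations in frequency go back to Faddeev \cite{Fa} and Thomas \cite{Th}. The new ingredient is their combination with a complex rescaling of time, through which the average over the parameter becomes an average over observables for one and the same operator.

The paper is organised as follows. In Section \ref{sec:matrix} we prove two inequalities for matrices. Section \ref{sec:tools} provides the tools needed to pass to infinite volume and to a fixed time, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:transport} contains the proof of Theorem \ref{thm:transport} and the bound on the Drude peak. In Section \ref{sec:scattering} we treat the scattering matrix and discuss sharpness.

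\section{Two Matrix Inequalities}\label{sec:matrix}

In this section all operators act on a Hilbert space of finite dimension. We write $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, $\re M=\frac12(M+M^*)$, and $a_-=\max\{-a,0\}$. If $A$ is Hermitian with eigenvalues $A_a$, and $U_{ab}$ are the entries of $U$ in an orthonormal eigenbasis of $A$, we define
\[
\cD(A,U)=\sum_{a,b}|A_a-A_b|\,|U_{ab}|^2 .
\]
The commutator $[\ind_{A<m},U]$ has the entries $(\ind_{A_a<m}-\ind_{A_b<m})U_{ab}$. Hence
\begin{equation}\label{eq:layer}
\cD(A,U)=\int_\RR\big\|[\ind_{A<m},U]\big\|_{\HS}^2\,dm,\qquad
\cD(e^{-A},U)=\int_\RR\big\|[\ind_{A<m},U]\big\|_{\HS}^2\,e^{-m}dm .
\end{equation}
We shall use two classical facts. If $F$ is bounded and holomorphic in a disc or a half-plane, then $\log|F|$ is at most the Poisson integral of its boundary values \cite[Chapter II]{Ga}. For Hermitian $A$ and $W$ we have the Golden--Thompson inequality $\tr e^{-A-W}\leq\tr(e^{-A}e^{-W})$, see \cite[Chapter 8]{Si}.

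\subsection{Minors}
Given an orthogonal projection $P$, let $\detP M$ be the determinant of $PMP$ on the range of $P$. If $P=0$, it is equal to $1$.

\begin{lemma}\label{lem:minor}
Let $P$ be an orthogonal projection.
\begin{enumerate}
\item If $U$ is unitary, then $\|[P,U]\|_{\HS}^2\leq-4\log|\detP U|$.
\item For every matrix $M$ we have $\log|\detP e^M|\leq\max_Q\tr(Q\re M)$, where $Q$ runs through all orthogonal projections.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_r$ be the singular values of $PUP$ on the range of $P$. By unitarity, $\|PU(1-P)\|_{\HS}^2$ and $\|(1-P)UP\|_{\HS}^2$ are both equal to $\sum_j(1-\sigma_j^2)$. Thus (i) follows from $1-\sigma^2\leq-2\log\sigma$.

For (ii), let $Y(s)$ be the restriction of $e^{sM}$ to the range of $P$. It is injective, so $Q=Y(Y^*Y)^{-1}Y^*$ is an orthogonal projection, and
\[
\frac{d}{ds}\log\det(Y^*Y)=\tr\big((Y^*Y)^{-1}Y^*(M+M^*)Y\big)=2\tr(Q\re M).
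\]
We integrate over $0\leq s\leq1$ and use that $|\detP e^M|^2=\det(Y^*PY)\leq\det(Y^*Y)$ at $s=1$.
\end{proof}

\subsection{An Inequality on the Circle}
The following estimate is adapted to the lattice.

\begin{proposition}\label{prop:circle}
Let $A,B,W$ be Hermitian, with $[A,B]=0$. Then
\[
\frac1{2\pi}\int_0^{2\pi}\cD\big(A,e^{-i(B+A\tan k+W\sec k)}\big)\,dk\leq2\tr W^2 .
\]
\end{proposition}

\begin{proof}
Write $U(k)=e^{-i(B+A\tan k+W\sec k)}$. Fix $m\in\RR$ and let
\[
P=\ind_{A<m},\qquad n_0=\tr(A-m)_-,\qquad n_\pm=\tr(A\pm W-m)_- .
\]
The functions $h_\pm(w)=\frac{1\pm iw}{1\mp iw}$ have positive real part in the unit disc, and $h_\pm(0)=1$. At $w=e^{-ik}\neq\pm i$ they are purely imaginary, with
\begin{equation}\label{eq:h}
\frac{h_++h_-}2=\frac{1-w^2}{1+w^2}=i\tan k,\qquad \frac{h_+-h_-}2=\frac{2iw}{1+w^2}=i\sec k .
\end{equation}
Define
\begin{align*}
M(w)&=-iB-\tfrac12h_+(w)(A+W-m)-\tfrac12h_-(w)(A-W-m),\\
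F(w)&=\exp\big(-\tfrac12h_+(w)n_+-\tfrac12h_-(w)n_-\big)\detP e^{M(w)} .
\end{align*}
Every orthogonal projection $Q$ satisfies $-\tr Q(A\pm W-m)\leq n_\pm$. Hence Lemma \ref{lem:minor} (ii) shows that the holomorphic function $F$ is bounded by $1$ in the disc. It extends continuously to the boundary points $e^{-ik}\neq\pm i$, where $|F|=|\detP U(k)|$ by \eqref{eq:h}. At the centre, $M(0)=-iB-(A-m)$. Since $A$, $B$ and $P$ commute, we have $|\detP e^{M(0)}|=e^{n_0}$, and so
\[
\log|F(0)|=n_0-\tfrac12(n_++n_-).
\]
Lemma \ref{lem:minor} (i) and Jensen's inequality now give
\begin{equation}\label{eq:circle-m}
\frac1{2\pi}\int_0^{2\pi}\big\|[P,U(k)]\big\|_{\HS}^2\,dk\leq-4\log|F(0)|=2(n_++n_--2n_0).
\end{equation}
It remains to integrate in $m$. Let $N>\|A\|+\|W\|$. The left hand side of \eqref{eq:circle-m} vanishes for $m>N$, and $\int_{-\infty}^N(a-m)_-\,dm=\frac12(N-a)^2$ for $a\leq N$. Therefore
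\[
\int_{-\infty}^N(n_++n_--2n_0)\,dm=\tfrac12\tr\big((N-A-W)^2+(N-A+W)^2-2(N-A)^2\big)=\tr W^2,
\]
and the claim follows from \eqref{eq:layer}.
\end{proof}

\subsection{An Inequality on the Line}
In the continuum we need a weight which suppresses high energies. In this case, the point at which the minor is explicit lies on the boundary.

\begin{proposition}\label{prop:line}
Let $A,B,W$ be Hermitian, with $[A,B]=0$ and $W\geq-1$. Then for every $t>0$
\[
\int_\RR\cD\big(e^{-A},e^{-it(B+s(A+W))}\big)\,\frac{ds}{s^2}\leq4\pi t\tr(e^{-A}W^2).
\]
\end{proposition}

\begin{proof}
Write $U(s)=e^{-it(B+s(A+W))}$. Fix $m\in\RR$, let $P=\ind_{A<m}$, $G=A+W-m$ and $n=\tr G_-$, and consider the entire function
\[
F(s)=e^{it\tr(PB)}e^{-itsn}\detP e^{-it(B+sG)} .
\]
For $s=x-iy$ with $y\geq0$ we have $\re(-it(B+sG))=-tyG$ and $|e^{-itsn}|=e^{-tyn}$. Thus $|F|\leq1$ in the lower half-plane by Lemma \ref{lem:minor} (ii), and $|F(s)|=|\detP U(s)|$ for real $s$. Since $P$ commutes with $B$, we have $F(0)=1$ and, by Duhamel's formula,
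\[
F'(0)=-itn-it\int_0^1\tr\big(Pe^{ituB}Ge^{-ituB}\big)du=-it\big(n+\tr(PG)\big).
\]
Consequently, as $y\downarrow0$,
\[
\frac1\pi\int_\RR\frac{-\log|F(s)|}{s^2+y^2}\,ds\leq-\frac{\log|F(-iy)|}{y}=t\big(n+\tr(PG)\big)+O(y).
\]
By monotone convergence and Lemma \ref{lem:minor} (i),
\begin{equation}\label{eq:line-m}
\int_\RR\big\|[P,U(s)]\big\|_{\HS}^2\,\frac{ds}{s^2}\leq4\pi t\big(n+\tr(PG)\big).
\end{equation}
We integrate \eqref{eq:line-m} against $e^{-m}dm$. As $\int_a^\infty(m-a)e^{-m}dm=\int_a^\infty e^{-m}dm=e^{-a}$, we obtain
\[
\int_\RR\big(n+\tr(PG)\big)e^{-m}dm=\tr e^{-A-W}+\tr\big(e^{-A}(W-1)\big)\leq\tr\big(e^{-A}(e^{-W}-1+W)\big),
\]
where we used the Golden--Thompson inequality. Since $e^{-x}-1+x\leq x^2$ for $x\geq-1$, the claim follows from \eqref{eq:layer}.
\end{proof}

\begin{remark}
The quantity $n+\tr(PG)$ is the energy which the Fermi sea $P$ gains by relaxing to the ground state of the perturbed system. It is studied in \cite{FLLS}, and as a function of $m$ it is Koplienko's spectral shift function \cite{Ko}. If $P$ has rank one and $B=0$, then \eqref{eq:line-m} is an integrated relative of the Margolus--Levitin bound \cite{ML}.
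\end{remark}

\section{Time Averages and Periodisation}\label{sec:tools}

Throughout this section $V\in C_c^\infty(\XX)$, which on the lattice means that $V$ has finite support. For $t>0$ the Dyson series reads
\begin{equation}\label{eq:dyson}
K_t(\xi,\eta)=\sum_{n\geq1}(-i)^n\int_{(\XX^*)^{n-1}}\Phi_t(\zeta_0,\dots,\zeta_n)\prod_{l=1}^n\widehat V(\zeta_l-\zeta_{l-1})\dd\zeta_1\cdots d^*\zeta_{n-1},
\end{equation}
where $\zeta_0=\eta$, $\zeta_n=\xi$, and
\[
\Phi_t(\zeta_0,\dots,\zeta_n)=\int_{0=t_0<t_1<\dots<t_n<t_{n+1}=t}\exp\Big(-i\sum_{l=0}^n(t_{l+1}-t_l)\omega(\zeta_l)\Big)dt_1\cdots dt_n .
\]
The function $\Phi_t$ is continuous and bounded by $t^n/n!$, so $K_t(\xi,\eta)$ is continuous in all variables. Moreover $K_{-t}(\xi,\eta)=\overline{K_t(\eta,\xi)}$. For a continuous function $g:\XX^*\to\RR$ we define
\[
\cW_g(t)=\iint|g(\xi)-g(\eta)|\,|K_t(\xi,\eta)|^2\dd\xi\dd\eta\in[0,\infty].
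\]
This is an even function of $t$. Since $e^{-itH_0}$ commutes with $g(p)$, we have, as in \eqref{eq:layer},
\begin{equation}\label{eq:layer2}
\cW_g(t)=\int_\RR\big\|[\ind_{g(p)<m},U_t]\big\|_{\HS}^2\,dm .
\end{equation}

\subsection{Passing to a Fixed Time}
The inequalities of Section \ref{sec:matrix} will control $\cW_g$ at a time which depends on the parameter of integration. The next lemma removes this dependence.

\begin{lemma}\label{lem:time}
If $\tau>0$ and $0<|\alpha|\leq1$, then
\[
|\alpha|\,\cW_g(\tau)\leq\frac2\tau\int_0^{2\tau}\cW_g(t/\alpha)\,dt .
\]
\end{lemma}

\begin{proof}
For every projection $P$, the function $t\mapsto\|[P,U_t]\|_{\HS}=\|U_t^*PU_t-P\|_{\HS}$ is even and subadditive. Hence \eqref{eq:layer2} implies $\cW_g(\tau)\leq2\cW_g(s)+2\cW_g(s+\tau)$. Integrating over $0\leq s\leq\tau$, we find
\[
\tau\cW_g(\tau)\leq2\int_0^{2\tau}\cW_g(s)\,ds\leq2\int_0^{2\tau/|\alpha|}\cW_g(s)\,ds=\frac2{|\alpha|}\int_0^{2\tau}\cW_g(t/\alpha)\,dt .\qedhere
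\]
\end{proof}

\subsection{Bloch Fibres}
Let $L\in\NN$ be so large that the translates of $\supp V$ by $L\ZZ^d$ are disjoint. We regard $\Gamma_L=\frac{2\pi}L\ZZ^d$ as a subgroup of $\XX^*$, so that it has $L^d$ elements in the lattice case. Let $V_L$ be the operator on $\ell^2(\Gamma_L)$ with the entries $V_L(a,b)=L^{-d}\widehat V(a-b)$. It represents multiplication by the periodisation of $V$ on $\XX/L\ZZ^d$ in the Fourier basis. In particular,
\begin{equation}\label{eq:VL}
V_L\geq\inf V,\qquad\sum_{a\in\Gamma_L}|V_L(a,b)|^2=L^{-d}\|V\|_{L^2}^2\quad\text{for every }b\in\Gamma_L .
\end{equation}
For $\theta\in\XX^*$ let $H_\theta=\omega(\theta+\cdot)+V_L$ on $\ell^2(\Gamma_L)$. Let $\mu$ be the Haar probability measure on the compact group $\XX^*/\Gamma_L$, and note that
\begin{equation}\label{eq:unfold}
\int L^{-d}\sum_{b\in\Gamma_L}f(\theta+b)\,d\mu(\theta)=\int_{\XX^*}f(\eta)\dd\eta
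\end{equation}
for $f\geq0$. The periodic analogue of $\cW_g$ is
\[
\cW_g^L(t)=\int\sum_{a,b\in\Gamma_L}|g(\theta+a)-g(\theta+b)|\,\big|e^{-itH_\theta}(a,b)\big|^2d\mu(\theta).
\]
The integrand is $\Gamma_L$-periodic, because a translation of $\theta$ by an element of $\Gamma_L$ only relabels the basis.

\begin{lemma}\label{lem:bloch}
For every $t\in\RR$ we have $\cW_g(t)\leq\liminf_{L\to\infty}\cW_g^L(t)$.
\end{lemma}

\begin{proof}
Both sides are even, so let $t>0$. Define $K_t^L(\xi,\eta)$ by replacing each integral over $\zeta_l$ in \eqref{eq:dyson} with the Riemann sum $L^{-d}\sum_{\zeta_l\in\eta+\Gamma_L}$. The Dyson series for $H_\theta$ shows that
\[
e^{-itH_\theta}(a,b)=L^{-d}K_t^L(\theta+a,\theta+b)\qquad\text{for }a\neq b .
\]
Let $\xi_L$ be the point of $\eta+\Gamma_L$ closest to $\xi$, which is unique for almost every $\xi$. By \eqref{eq:unfold},
\[
\cW_g^L(t)=\int L^{-d}\sum_{\xi\in\eta+\Gamma_L}|g(\xi)-g(\eta)|\,|K_t^L(\xi,\eta)|^2\dd\eta=\iint|g(\xi_L)-g(\eta)|\,|K_t^L(\xi_L,\eta)|^2\dd\xi\dd\eta .
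\]
In the variables $q_l=\zeta_l-\zeta_{l-1}$, $1\leq l\leq n-1$, the $n$-th integrand in \eqref{eq:dyson} is continuous and bounded by $\frac{(Ct)^n}{n!}\prod_l(1+|q_l|)^{-d-1}$, where $C$ depends only on $V$. By dominated convergence, $K_t^L(\xi_L,\eta)\to K_t(\xi,\eta)$ as $L\to\infty$. Fatou's lemma completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The Lattice}
Changing $V$ to $V'$ changes $U_t$ by at most $|t|\|V-V'\|_{\ell^2}$ in the Hilbert--Schmidt norm. Hence we may assume that $V$ has finite support.

\medskip
{\bf Step 1: An averaged bound.} Fix a vector of signs $\epsilon\in\{\pm1\}^d$ and let $J(\xi)=\epsilon\cdot v(\xi)=2\sum_j\epsilon_j\sin\xi_j$. The addition formulas give
\begin{equation}\label{eq:boost}
\omega(\xi+k\epsilon)=\omega(\xi)\cos k+J(\xi)\sin k,\qquad g_k(\xi):=J(\xi-k\epsilon)=J(\xi)\cos k+\omega(\xi)\sin k .
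\end{equation}
Given $t>0$ and $\theta\in\TT^d$, consider the matrices
\[
A=tJ(\theta+\cdot),\qquad B=t\omega(\theta+\cdot),\qquad W=tV_L
\]
on $\ell^2(\Gamma_L)$. Then $A$ and $B$ are diagonal, $\tr W^2=t^2\|V\|_{\ell^2}^2$ by \eqref{eq:VL}, and the first identity in \eqref{eq:boost} becomes
\[
(t\sec k)H_{\theta+k\epsilon}=B+A\tan k+W\sec k .
\]
Replacing $\theta$ with $\theta+k\epsilon$ in the definition of $\cW^L_{g_k}$, we see that
\[
t\,\cW^L_{g_k}(t\sec k)=\int\cD\big(A,e^{-i(B+A\tan k+W\sec k)}\big)\,d\mu(\theta).
\]
We integrate in $k$ and apply Proposition \ref{prop:circle} for each $\theta$. Then we let $L\to\infty$, using Lemma \ref{lem:bloch} and Fatou's lemma. The result is
\begin{equation}\label{eq:lattice-av}
\frac1{2\pi}\int_0^{2\pi}\cW_{g_k}(t\sec k)\,dk\leq2t\|V\|_{\ell^2}^2\qquad\text{for all }t>0 .
\end{equation}

\medskip
{\bf Step 2: From $g_k$ to the velocity.} The second identity in \eqref{eq:boost} implies $J=\frac1\pi\int_0^{2\pi}g_k\cos k\,dk$. For $\tau>0$, the triangle inequality, Lemma \ref{lem:time} with $\alpha=\cos k$, and \eqref{eq:lattice-av} yield
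\[
\cW_J(\tau)\leq\frac1\pi\int_0^{2\pi}|\cos k|\,\cW_{g_k}(\tau)\,dk\leq\frac2\tau\int_0^{2\tau}4t\,dt\,\|V\|_{\ell^2}^2=16\tau\|V\|_{\ell^2}^2 .
\]
Finally we average over $\epsilon$. For $y\in\RR^d$, the second moment of $\epsilon\cdot y$ is $|y|^2$ and the fourth moment is at most $3|y|^4$. By H\"older's inequality, the mean of $|\epsilon\cdot y|$ is at least $|y|/\sqrt3$. We take $y=v(\xi)-v(\eta)$. Since $16\sqrt3<28$ and $\cW_J$ is even, Part (i) follows. \qed

\subsection{The Continuum}
The substitution $V\mapsto R^{-2}V(\cdot/R)$, $t\mapsto R^2t$ multiplies $|t|\|V\|_{L^2}^2$ by $R^{d-2}$, and reduces Part (ii) to the case $R=1$. Next, by truncation and mollification we find uniformly bounded $V_n\in C_c^\infty$ with $V_n\geq-1$ and $V_n\to V$ in $L^2$. The associated propagators converge strongly, and $V_n\Pi\to V\Pi$ in the Hilbert--Schmidt norm for $\Pi=\ind_{|p|\leq1}$. By \eqref{eq:duhamel}, the kernels converge in $L^2(\RR^d\times\{|\eta|\leq1\})$. We may therefore assume that $V\in C_c^\infty$ and $V\geq-1$.

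\medskip
{\bf Step 1: An averaged bound.} Fix $1\leq j\leq d$ and let $g_k(\xi)=e^{-|\xi-ke_j|^2}$. Given $\theta\in\RR^d$, consider the diagonal operators $A=|\theta+\cdot|^2$ and $B=2e_j\cdot(\theta+\cdot)$ on $\ell^2(\Gamma_L)$. For $t>0$ and $s=1/k$ we have
\[
\frac tkH_{\theta+ke_j}=t\big(B+s(A+V_L)\big)+tk .
\]
Replacing $\theta$ with $\theta+ke_j$ in the definition of $\cW^L_{g_k}$, and using $|dk|=|ds|/s^2$, we obtain
\begin{equation}\label{eq:cont-id}
\int_\RR\cW^L_{g_k}(t/k)\,dk=\int\!\!\int_\RR\cD\big(e^{-A},e^{-it(B+s(A+V_L))}\big)\,\frac{ds}{s^2}\,d\mu(\theta),
\end{equation}
where $\cD$ now denotes the corresponding infinite sum over $a,b\in\Gamma_L$.

Let $\Pi_N$ be the projection onto $\ell^2(\{a\in\Gamma_L:|a|\leq N\})$ and $W=\Pi_NV_L\Pi_N$. By \eqref{eq:VL},
\[
W\geq-1,\qquad\tr(e^{-A}W^2)\leq L^{-d}\sum_{b\in\Gamma_L}e^{-|\theta+b|^2}\|V\|_{L^2}^2 .
\]
Hence Proposition \ref{prop:line} applies on the range of $\Pi_N$, with a bound independent of $N$. As $N\to\infty$, the operators $W$ remain bounded and converge strongly to $V_L$. By the Dyson series, each entry of $e^{-it(B+s(A+W))}$ converges to the corresponding entry of $e^{-it(B+s(A+V_L))}$. Fatou's lemma shows that the inner integral in \eqref{eq:cont-id} obeys the same bound. We integrate in $\theta$ with the help of \eqref{eq:unfold}, and let $L\to\infty$ as before. Since $\int e^{-|\eta|^2}d^*\eta=(4\pi)^{-d/2}$, this gives
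\[
\int_\RR\cW_{g_k}(t/k)\,dk\leq(4\pi)^{1-\frac d2}\,t\,\|V\|_{L^2}^2\qquad\text{for all }t>0 .
\]
By Lemma \ref{lem:time} with $\alpha=k$, we conclude that for every $\tau\in\RR$
\begin{equation}\label{eq:cont-av}
\int_{-1}^1|k|\,\cW_{g_k}(\tau)\,dk\leq4(4\pi)^{1-\frac d2}|\tau|\,\|V\|_{L^2}^2 .
\end{equation}

\medskip
{\bf Step 2: From $g_k$ to the velocity.} Let $|\eta|\leq1$ and $0<k\leq1$. Then $g_{\pm k}(\eta)\geq e^{-4}$, and $g_{\pm k}(\xi)=g_{\pm k}(\eta)e^{-\ell_\pm}$ with
\[
\ell_\pm=|\xi|^2-|\eta|^2\mp2k(\xi_j-\eta_j).
\]
At least one of $|\ell_+|$, $|\ell_-|$ is not smaller than $2k|\xi_j-\eta_j|$. Moreover $|1-e^{-\ell}|\geq\frac12\min\{|\ell|,1\}$ for real $\ell$. It follows that
\[
\int_{-1}^1|k|\,|g_k(\xi)-g_k(\eta)|\,dk\geq\frac{e^{-4}}2\int_0^1k\min\{2k|\xi_j-\eta_j|,1\}\,dk\geq\frac{e^{-4}}6\min\{|\xi_j-\eta_j|,1\}.
\]
We insert this into \eqref{eq:cont-av} and sum over $j$. As $\sum_j\min\{|\xi_j-\eta_j|,1\}\geq\min\{|\xi-\eta|,1\}$, Part (ii) follows. \qed

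\section{Transport up to the Kinetic Time}\label{sec:transport}

In this section we deduce Theorem \ref{thm:transport} by cutting off the potential far away from the starting points. On the lattice $V$ may be unbounded, and $H$ is self-adjoint on the domain of $V$. In the continuum $V$ is bounded. In both cases, for $\psi$ in the domains of $H$ and $X$,
\begin{equation}\label{eq:position}
(X_t-X-t\vv)\psi=\int_0^t(\vv_s-\vv)\psi\,ds .
\end{equation}
To justify this, integrate the Heisenberg equation for the bounded operator $Y_n=n\tanh(X_j/n)$ and let $n\to\infty$. The commutators $i[H,Y_n]=i[H_0,Y_n]$ are uniformly bounded and converge strongly to $v_j(p)$, as operators on $\ell^2$ or from $H^1$ to $L^2$, respectively.

\subsection{A Local Estimate on the Lattice}
We write
\[
D_V(x,t)=\|(\vv_t-\vv)\delta_x\|^2=\sum_{j=1}^d\big\|[v_j(p),U_t]\delta_x\big\|^2 .
\]
Distances on $\ZZ^d$ are measured in the $\ell^1$ norm.

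\begin{lemma}\label{lem:locality}
Let $\rho\in\NN$, and suppose that $V=V'$ at all sites within distance $\rho+1$ of $x$. Then
\[
\big|D_V(x,t)^{\frac12}-D_{V'}(x,t)^{\frac12}\big|\leq8\sqrt d\,e^{6d|t|-\rho}.
\]
\end{lemma}

\begin{proof}
Let $U_t'$ be the propagator for $V'$, and let $y$ be within distance $1$ of $x$. We expand $U_t\delta_y$ in a Dyson series around $e^{-itV}$, with $H_0$ as the perturbation. The $n$-th term has norm at most $(2d|t|)^n/n!$, and it depends only on the values of $V$ within distance $n$ of $y$. Hence
\[
\|(U_t-U_t')\delta_y\|\leq2\sum_{n>\rho}\frac{(2d|t|)^n}{n!}\leq2e^{-\rho}e^{2ed|t|}\leq2e^{6d|t|-\rho}.
\]
Since $\|v_j(p)\|=2$ and $v_j(p)\delta_x=i(\delta_{x+e_j}-\delta_{x-e_j})$, we obtain $\|[v_j(p),U_t-U_t']\delta_x\|\leq8e^{6d|t|-\rho}$ for each $j$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $V:\ZZ^d\to\RR$ be arbitrary, let $\Lambda\subset\ZZ^d$ be finite, and let $\rho\in\NN$. If $\Lambda_\rho$ is the set of sites within distance $\rho+1$ of $\Lambda$, then
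\[
\Big(\sum_{x\in\Lambda}D_V(x,t)\Big)^{\frac12}\leq\Big(112\sqrt d\,|t|\sum_{x\in\Lambda_\rho}V(x)^2\Big)^{\frac12}+8\sqrt{d|\Lambda|}\,e^{6d|t|-\rho}.
\]
\end{proposition}

\begin{proof}
Let $V'=\ind_{\Lambda_\rho}V$, with kernel $K_t'$. As $|v(\xi)-v(\eta)|\leq4\sqrt d$, Theorem \ref{thm:main} (i) gives
\[
\sum_{x\in\ZZ^d}D_{V'}(x,t)=\iint|v(\xi)-v(\eta)|^2|K_t'(\xi,\eta)|^2\dd\xi\dd\eta\leq112\sqrt d\,|t|\,\|V'\|_{\ell^2}^2 .
\]
Now apply Lemma \ref{lem:locality} at each $x\in\Lambda$ and use the triangle inequality in $\ell^2(\Lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:transport}}
For Part (i), we apply Proposition \ref{prop:local} with $\Lambda=Q_L$, so that $\Lambda_\rho\subset Q_{L+\rho+1}$. We divide by $|Q_L|^{1/2}$, let $L\to\infty$, and then let $\rho\to\infty$. This proves the first bound. For the second, we use \eqref{eq:position} and Minkowski's inequality, and integrate the estimate of Proposition \ref{prop:local} in time before taking the same limits. The resulting constant is $\frac49\cdot112<50$.

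We turn to Part (ii). The constants $C$ below may depend on the fixed functions $\phi,\psi,f,\chi$, but not on $V,x,t,L,\rho$. Choose $R\geq1$ with $\supp\widehat\phi\subset\{|\xi|\leq R\}$. Let $V'=\ind_{Q_{L+\rho}}V$, with propagator $U_t'$ and kernel $K_t'$.

\medskip
{\bf Step 1: Bounded observables.} Let $\psi$ be a Schwartz function and $\psi_x=\psi(\cdot-x)$. Since $|V|\leq1$, conservation of energy gives $\|\vv U_s\psi_x\|\leq C$. Hence $\|(X-x)U_s\psi_x\|\leq C(1+|s|)$ by \eqref{eq:position}. If $x\in Q_L$, then $V=V'$ on the ball of radius $\rho$ around $x$, and Duhamel's formula yields
\begin{equation}\label{eq:cont-local}
\|(U_t-U_t')\psi_x\|\leq\int_{|s|\leq|t|}\|(V-V')U_s\psi_x\|\,ds\leq C\rho^{-1}(1+|t|)^2 .
\end{equation}
Assume in addition that $\supp\widehat\psi\subset\{|\xi|\leq R\}$, and let $f\in C_c^\infty(\RR^d)$. Then $|f(\xi)-f(\eta)|^2\leq C\min\{|\xi-\eta|,R\}$. By Plancherel's theorem in $x$ and Theorem \ref{thm:main} (ii),
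\[
\int_{\RR^d}\big\|[f(p),U_t']\psi_x\big\|^2dx=\iint|f(\xi)-f(\eta)|^2|K_t'(\xi,\eta)|^2|\widehat\psi(\eta)|^2\dd\xi\dd\eta\leq C\lambda^2|t|\,|Q_{L+\rho}| .
\]
Combining this with \eqref{eq:cont-local}, applied to $\psi$ and to $f(p)\psi$, we arrive at
\begin{equation}\label{eq:cont-f}
\Big(\frac1{|Q_L|}\int_{Q_L}\big\|[f(p),U_t]\psi_x\big\|^2dx\Big)^{\frac12}\leq C\lambda|t|^{\frac12}\Big(1+\frac\rho L\Big)^{\frac d2}+\frac{C(1+|t|)^2}{\rho}.
\end{equation}

\medskip
{\bf Step 2: The velocity.} Let $\chi\in C_c^\infty$ with $0\leq\chi\leq1$ and $\chi=1$ on $\{|\xi|\leq R\}$. We write $\chi$ also for $\chi(p)$. Since $\chi\phi_x=\phi_x$,
\[
[p_j,U_t]\phi_x=[p_j\chi,U_t]\phi_x+p_j(1-\chi)U_t\phi_x .
\]
On the support of $1-\chi$ we have $|\xi_j|\leq|\xi|^2$. Thus the norm of the last term is at most that of
\[
(1-\chi)H_0U_t\phi_x=(1-\chi)U_tH_0\phi_x+(1-\chi)[U_t,V]\phi_x=-[\chi,U_t](H_0\phi)_x+(1-\chi)[U_t,V]\phi_x .
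\]
Altogether,
\[
\big\|[p_j,U_t]\phi_x\big\|\leq\big\|[p_j\chi,U_t]\phi_x\big\|+\big\|[\chi,U_t](H_0\phi)_x\big\|+2\lambda\|\phi\| .
\]
We estimate the first two terms by \eqref{eq:cont-f}, let $L\to\infty$, and then let $\rho\to\infty$. As $\vv=2p$, this is the first bound in Part (ii). The second follows from \eqref{eq:position}, again by integrating in time before taking the limits. \qed

\subsection{Stationary Potentials}
Let $V$ be a random potential on $\ZZ^d$ whose law is invariant under translations. This includes quasiperiodic and skew-shift potentials, for all frequencies and all sampling functions. The functional $\mathcal T(A)=\EE\langle\delta_0,A\delta_0\rangle$ is a trace on the bounded covariant operators. Hence the velocity autocorrelation $\mathcal C(t)=\mathcal T(\vv\cdot\vv_t)$ is real, and $\mathcal T(\vv_s\cdot\vv_t)=\mathcal C(t-s)$. By Bochner's theorem,
\[
\mathcal C(t)=\int_\RR\cos(t\nu)\,d\Sigma(\nu)
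\]
for a positive measure $\Sigma$ of mass $2d$. Up to normalisation, this is the conductivity measure at infinite temperature. For $V=0$ it is concentrated at $\nu=0$. The next result shows that this Drude peak broadens by at most the variance of the potential, with tails no heavier than those of a Lorentzian.

\begin{corollary}\label{cor:drude}
If $V(0)$ has variance $\lambda^2<\infty$, then for all $t\in\RR$ and $\nu_0>0$
\[
\mathcal C(t)\geq2d-56\sqrt d\,\lambda^2|t|,\qquad\Sigma\big(\{|\nu|\geq\nu_0\}\big)\leq\frac{112\sqrt d\,\lambda^2}{\nu_0}.
\]
\end{corollary}

\begin{proof}
Adding a constant to $V$ does not change $\vv_t$, so we may assume that $\EE V(0)=0$. We take the $L^2$ norm over the probability space in Proposition \ref{prop:local} with $\Lambda=Q_L$, divide by $|Q_L|^{1/2}$, and let $L\to\infty$ and then $\rho\to\infty$. By stationarity,
\[
4d-2\mathcal C(t)=2\int_\RR(1-\cos t\nu)\,d\Sigma(\nu)=\EE D_V(0,t)\leq112\sqrt d\,\lambda^2|t| .
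\]
This is the first claim. For the second, we average over $0\leq t\leq2/\nu_0$ and note that the mean of $1-\cos t\nu$ is at least $\frac12$ if $|\nu|\geq\nu_0$.
\end{proof}

\section{The Scattering Matrix and Sharpness}\label{sec:scattering}

\subsection{A Bound on the Momentum Transfer}
The growth rate of the commutators controls the scattering matrix, by the following general observation.

\begin{lemma}\label{lem:rate}
Let $H_0$ be represented as multiplication by $E$ on $L^2(I_0;\mathfrak h)$, where $I_0$ is an interval and $\mathfrak h$ is a separable Hilbert space. Suppose that the wave operators $\Omega_\pm=\operatorname{s-lim}_{t\to\pm\infty}U_t^*e^{-itH_0}$ exist and have the same range, and let $S(E)$ be the fibres of $S=\Omega_+^*\Omega_-$. If $G$ is a bounded operator which commutes with $H_0$, with fibres $G(E)$, then
\[
\frac1{2\pi}\int_{I_0}\big\|[G(E),S(E)]\big\|_{\HS}^2\,dE\leq\liminf_{t\to\infty}\frac1t\big\|[G,U_t]\big\|_{\HS}^2 .
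\]
\end{lemma}

\begin{proof}
Let $G_t=U_t^*GU_t$. Then $G_t\Omega_\pm\psi\to\Omega_\pm G\psi$ as $t\to\pm\infty$. Since $\Omega_-=\Omega_+S$, it follows that
\begin{equation}\label{eq:limit}
\lim_{s,s'\to\infty}\big\|(G_s-G_{-s'})\Omega_-\psi\big\|=\big\|[G,S]\psi\big\| .
\end{equation}
Let $I\subset I_0$ be a bounded interval, let $(u_j)$ be an orthonormal basis of $\mathfrak h$, and put $\psi_j=|I|^{-1/2}\ind_Iu_j$ and $t_n=2\pi n/|I|$. The vectors $U_{-t_n}\Omega_-\psi_j=\Omega_-e^{it_nH_0}\psi_j$ are orthonormal. Therefore
\[
\big\|[G,U_t]\big\|_{\HS}^2=\|G_t-G\|_{\HS}^2\geq\sum_{j\leq N}\ \sum_{\sqrt t\leq t_n\leq t-\sqrt t}\big\|(G_{t-t_n}-G_{-t_n})\Omega_-\psi_j\big\|^2 .
\]
The inner sum has $(1+o(1))t|I|/(2\pi)$ terms. By \eqref{eq:limit}, the lower limit in the statement is at least
\[
\frac{|I|}{2\pi}\sum_{j\leq N}\big\|[G,S]\psi_j\big\|^2=\frac1{2\pi}\sum_{j\leq N}\int_I\big\|[G(E),S(E)]u_j\big\|^2dE .
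\]
Now let $N\to\infty$ and $I\uparrow I_0$.
\end{proof}

If $V$ is bounded and compactly supported on $\RR^d$, then the wave operators exist and are complete, and $S(E)-1$ is a Hilbert--Schmidt operator on $L^2(\sph^{d-1})$ for $E>0$, see \cite{Ya}. Its kernel $T(E;\sigma,\sigma')$ is the scattering amplitude, up to a factor depending only on $E$ and $d$.

\begin{corollary}\label{cor:scattering}
Let $R>0$, and let $V\geq-R^2$ be bounded and compactly supported on $\RR^d$. Then
\[
\int_0^{R^2}\sqrt E\int_{\sph^{d-1}}\int_{\sph^{d-1}}|\sigma-\sigma'|\,|T(E;\sigma,\sigma')|^2\,d\sigma\,d\sigma'\,dE\leq C_dR^{d-1}\|V\|_{L^2}^2 .
\]
\end{corollary}

\begin{proof}
Let $\chi\in C_c^\infty(\{|\xi|<2\})$ be real with $\chi=1$ on the unit ball, and let $g(\xi)=\xi_j\chi(\xi/R)$. Then $|g(\xi)-g(\eta)|\leq C_d\min\{|\xi-\eta|,R\}$, and this difference vanishes unless $|\xi|\leq2R$ or $|\eta|\leq2R$. For $m\neq0$, either the set $\{g<m\}$ or its complement is bounded, so \eqref{eq:layer2} remains valid. Theorem \ref{thm:main} (ii), applied with $2R$ at the times $t$ and $-t$, gives
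\[
\int_\RR\big\|[\ind_{g(p)<m},U_t]\big\|_{\HS}^2\,dm\leq C_dR^{d-1}|t|\,\|V\|_{L^2}^2 .
\]
By Lemma \ref{lem:rate} with $G=\ind_{g(p)<m}$ and Fatou's lemma in $m$,
\[
\int_0^\infty\iint\big|g(\sqrt E\sigma)-g(\sqrt E\sigma')\big|\,|T(E;\sigma,\sigma')|^2\,d\sigma\,d\sigma'\,dE\leq2\pi C_dR^{d-1}\|V\|_{L^2}^2 .
\]
It remains to restrict to $E\leq R^2$ and to sum over $j$.
\end{proof}

For $d=1$ we may let $R\to\infty$, and recover \eqref{eq:zf} up to the value of the constant. For $d\geq2$ the corollary bounds the energy averaged momentum transfer cross section, with a constant which does not depend on the size of the support of $V$.

\subsection{Sharpness}\label{subsec:sharp}
We close by showing that the time scale in Theorem \ref{thm:transport} (i) cannot be improved in any dimension. First let $d=1$ and $V'=\delta_0$. This is a perturbation of rank one, so the wave operators exist and are complete. In the spectral representation on $L^2((-2,2);\CC^2)$, the velocity has the fibres $\sqrt{4-E^2}\operatorname{diag}(1,-1)$, and the off-diagonal entries of $S(E)$ have modulus $(5-E^2)^{-1/2}$. By Lemma \ref{lem:rate} there is $c>0$ such that, for all large $t$,
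\[
\sum_{x\in\ZZ}D_{V'}(x,t)\geq ct .
\]
In particular, the linear growth in Theorem \ref{thm:main} (i) is attained.

Now let $L$ be a large multiple of $4$, and take $V=\ind_{L\ZZ}$ and $t=L/30$. Then $\lambda^2=\MM_x[V(x)^2]=1/L$. We apply Lemma \ref{lem:locality} twice. For $-L/2<x\leq L/2$ we compare $V$ with $V'$, taking $\rho=L/4$. For $|x|\geq L/2$ we compare $V'$ with the zero potential, taking $\rho=|x|-2$. In the respective regions, this gives
\[
\big|D_V(x,t)^{\frac12}-D_{V'}(x,t)^{\frac12}\big|\leq8e^{-L/20},\qquad D_{V'}(x,t)^{\frac12}\leq8e^{L/5+2-|x|}.
\]
Since $D_V$ is $L$-periodic in $x$, and both $D_V$ and $D_{V'}$ are at most $16$, we conclude that
\[
\MM_x[D_V(x,t)]=\frac1L\Big(\sum_{x\in\ZZ}D_{V'}(x,t)+o(1)\Big)\geq\frac c{30}-o(1)\qquad\text{as }L\to\infty .
\]
Thus at time $t=\lambda^{-2}/30$ the velocity has changed by an amount which does not tend to zero with $\lambda$. In dimension $d\geq2$ the potential $V(x)=\ind_{L\ZZ}(x_1)$ has the same property, by separation of variables.

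\end{document}
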